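\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}

\newtheorem{predl}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\bo}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\par\noindent$\square$\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf All Semi-invariants and Rational Integrals\\[2mm]
of the Full Symmetric Toda Lattice\\[2mm] for Simple Lie Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the full symmetric Toda lattice of an arbitrary split simple Lie algebra. For $\mathfrak{sl}_n$, Chernyakov and Sorin obtained a full non-involutive set of integrals as ratios of corner minors of powers of the Lax matrix. We extend their result to all types, and we strengthen functional completeness to a description of every rational integral. One closed formula, built from the corner entry of a resolvent, gives a full independent set in each type. The corner integrals and the iso-spectral ones generate exactly the field of rational integrals that are invariant under reversal of the Lax operator. Except for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ this subfield has index two, and one Poisson bracket supplies the missing generator. We also find all real polynomial semi-invariants (Darboux polynomials). Finally, we show that the field of rational integrals has independent generators over the iso-spectral integrals precisely in types $A$, $C$ and $G_2$. The main step is to reconstruct a generic flag, up to the torus action and one involution, from the pairings of its Pl\"ucker coordinates.
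\end{abstract}

\section{Introduction}

The open Toda chain \cite{To} is the mechanical system with Hamiltonian
\[
H=\frac12\sum_{i=1}^n p_i^2+\sum_{i=1}^{n-1}e^{q_i-q_{i+1}}.
\]
In Flaschka's variables \cite{Fl} it becomes the Lax equation
\begin{equation}\label{toda}
\dot L=[L_{>0}-L_{<0},\,L],\qquad L=L_{<0}+L_0+L_{>0},
\end{equation}
for a symmetric tridiagonal matrix, split into its lower, diagonal and upper parts. The same equation on all traceless symmetric matrices is the full symmetric $\mathfrak{sl}_n$ Toda lattice.

Equation (\ref{toda}) makes sense for any split real simple Lie algebra $\g=\mathfrak n^-\oplus\h\oplus\mathfrak n^+$. Let $x\mapsto x^T$ be the anti-automorphism that fixes $\h$ and exchanges the Chevalley generators $e_i$ and $f_i$. The phase space is $\p=\{L\in\g: L^T=L\}$. The Killing form identifies it with the dual of $\bo=\h\oplus\mathfrak n^+$, and (\ref{toda}) is the Hamiltonian flow of $\frac12(L,L)$ for the bracket
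\begin{equation}\label{bracket}
\{\varphi,\chi\}(L)=(L,[d\varphi,d\chi]),\qquad d\varphi,\ d\chi\in\bo,
\end{equation}
see \cite{K79,Sy}. We write $r$ for the rank and $N$ for the number of positive roots, and put $d=N-r$. The basic homogeneous invariants $I_1,\dots,I_r$ of $\g$ are the iso-spectral integrals.

Further integrals for $\mathfrak{sl}_n$ come from the chopping procedure of \cite{DLNT}, and a second involutive family for $n=4$ was found in \cite{EFS}. Gekhtman and Shapiro \cite{GS} proved commutative and non-commutative integrability on generic orbits in all types. They showed that Borel-invariant functions give a functionally complete set of integrals, and constructed such functions recursively along Kostant's cascade. A group version is due to Reshetikhin and Schrader \cite{RS}.

For $\mathfrak{sl}_n$, Chernyakov and Sorin \cite{CS} replaced this recursion by closed formulae. Their integrals are ratios of the lower left $m\times m$ minors of two powers of $L$, and they left other Lie algebras for later work. The evolution of Pl\"ucker coordinates in arbitrary representations was computed in \cite{CSS} and used there to construct invariants and symmetries; see \cite{CST} for a recent continuation. Direct computation of Darboux polynomials is considered in \cite{Ts}. To our knowledge three questions have remained open. Are the corner integrals complete outside type $A$? Is every rational integral a rational function of them and of the $I_j$? What are all the semi-invariants?

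\paragraph{The aim of this paper} is to answer these questions.

Section 2 recalls the corner semi-invariants. In Section 3 we classify all semi-invariants. Section 4 treats the example $n=4$, and Section 5 contains the main results on integrals. The Appendices describe coordinates on the flag space and state the results that we quote.

\paragraph{Short description of the results.}
A \emph{semi-invariant} is a real polynomial $P\ne0$ on $\p$ such that $\dot P=CP$ for a polynomial $C$, called its cofactor. Let $V_\lambda$ be the irreducible module with highest vector $v_\lambda$ and lowest vector $v_\lambda^-$. In Section 3 we prove that the semi-invariants are exactly the functions $\la\Phi(L),v_\lambda\ra$, where $\Phi:\g\to V_\lambda$ is a non-zero equivariant polynomial map.

In Section 5 we fix any regular dominant weight $\lambda$ and put
\begin{equation}\label{Jk}
J_k(L)=\frac{\la v^-_\lambda,(1-L)^{-k-1}v_\lambda\ra}{\la v^-_\lambda,(1-L)^{-1}v_\lambda\ra},\qquad k\ge1,
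\end{equation}
where $L$ acts in $V_\lambda$. Call an integral \emph{even} if it is invariant under the \emph{reversal} $L\mapsto\dot w_0^{-1}L\dot w_0$, where $w_0$ is the longest element of the Weyl group. We prove the following.
\begin{itemize}
\item The functions $I_1,\dots,I_r,J_1,\dots,J_d$ form a maximal independent set of rational integrals.
\item Together with $J_{d+1}$ they generate the field of all even rational integrals. For $\mathfrak{sl}_n$ this is the field generated by the integrals of \cite{CS}.
\item For $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ all rational integrals are even. Otherwise some bracket $\{J_a,J_b\}$ with $a<b\le d$ is non-zero, and every rational integral is uniquely of the form $\varphi+\chi\,\{J_a,J_b\}$ with even $\varphi,\chi$.
\item The least number of integrals that must be added to $I_1,\dots,I_r$ to generate all complex rational integrals is $d$ in types $A$, $C$, $G_2$, and $d+1$ in all other types.
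\end{itemize}

\section{Corner semi-invariants and pairings}

In this section we fix notation and put the constructions of \cite{CS,CSS} in the form that we need.

From now on $\g,\h,\bo,\p$ are complexified, and ``real'' refers to the split form. Let $G$ be the simply connected group of $\g$. It has a maximal torus $T$ with normalizer $\cN$, opposite Borel subgroups $B=TU$ and $B^-$, Weyl group $W$, and flag space $X=G/B$. The simple roots, simple reflections and fundamental weights are $\alpha_i$, $s_i$, $\omega_i$.

Put $\theta(g)=(g^T)^{-1}$ and $K=G^\theta$. The group $K$ is connected \cite{St}, and its real points form a connected, compact, Zariski dense subgroup $K_{\mathbb R}$. Each $w\in W$ has a representative $\dot w\in K_{\mathbb R}$. The group $M=K\cap B=K\cap T$ is finite. The set $X^0=K/M$ is open in $X$ and contains all the $T$-fixed points $\dot wB$.

The module $V_\lambda$ carries a symmetric bilinear form, positive on real vectors, with $\la gv,v'\ra=\la v,g^Tv'\ra$. We take $v_\lambda$ real of length one and put $v_\lambda^-=\dot w_0v_\lambda$. Weight spaces are denoted by $V_\lambda[\mu]$.

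The map
\begin{equation}\label{diag}
K\times\h\to\p,\qquad (g,\Lambda)\mapsto L=g^{-1}\Lambda g,
\end{equation}
is dominant, and its generic fibres are the orbits of $K\cap\cN$. For $\mathfrak{sl}_n$, $g^{-1}$ is the eigenvector matrix. With $b=L_0+2L_{>0}\in\bo$, equation (\ref{toda}) and its lift to $K\times\h$ read
\begin{equation}\label{lift}
\dot L=[b,L],\qquad \dot g=-g(L_{>0}-L_{<0})=\Lambda g-gb,\qquad\dot\Lambda=0.
\end{equation}
So the lift covers the flow $(x,\Lambda)\mapsto(e^{t\Lambda}x,\Lambda)$ on $X\times\h$. For a Pl\"ucker coordinate $p(g)=\la v,gv_\lambda\ra$ with $v\in V_\lambda[\mu]$ we get
\begin{equation}\label{pdot}
\dot p=\big(\mu(\Lambda)-\lambda(L_0)\big)\,p .
\end{equation}

Define the \emph{corner entries}
\[
A^{(k)}_\lambda(L)=\la v_\lambda^-,L^kv_\lambda\ra .
\]
By (\ref{lift}), $\dot A^{(k)}_\lambda=(w_0\lambda-\lambda)(L_0)A^{(k)}_\lambda$. Hence their ratios for fixed $\lambda$ are integrals, and so are the $J_k$. The Hamiltonian flow of $I_j$ is $\dot L=[dI_j,L]$ with $dI_j\in\bo$, so the same computation gives
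\begin{equation}\label{comm}
\{I_j,I_l\}=\{I_j,J_k\}=0 .
\end{equation}

For $\varphi\in\C(G)$ put $\varphi^*(g)=\varphi(\theta(g)\dot w_0)$. This is a $\C$-linear field automorphism, and $\varphi^{**}(g)=\varphi(g\dot w_0^2)$. It restricts to an involution of
\[
\cR=\C(X)^T,
\]
whose fixed field we denote by $\cR^+$. On $K$ it is induced by $g\mapsto g\dot w_0$, which is the reversal of $L$. The transcendence degree of $\cR$ is $d$.

The \emph{pairings} $c^\lambda_\mu$ are the coefficients of a Laurent polynomial in $t\in T$:
\begin{equation}\label{tau}
\tau_\lambda=\la v_\lambda^-,g^{-1}tg\,v_\lambda\ra=\sum_\mu c^\lambda_\mu(g)\,t^\mu,\qquad c_\mu^\lambda=\sum_a p_a\,p_a^* .
\end{equation}
Here the $p_a$ are the Pl\"ucker coordinates of an orthonormal basis of $V_\lambda[\mu]$. In particular $c^\lambda_\mu\neq0$ if $\mu$ has multiplicity one. Each $c_\mu^\lambda$ is left $T$-invariant and right $B$-semi-invariant of weight $\lambda-w_0\lambda$. The map $*$ multiplies it by a sign that depends only on $\lambda$. Therefore $c^\lambda_\mu/c^\lambda_\lambda\in\cR^+$. We also have
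\begin{equation}\label{moments}
\tau_{\lambda+\lambda'}=\tau_\lambda\tau_{\lambda'},\qquad
A_\lambda^{(k)}(L)=\sum_\mu \mu(\Lambda)^k\,c^\lambda_\mu(g).
\end{equation}
The first identity follows by realizing $v_{\lambda+\lambda'}$ as $v_\lambda\otimes v_{\lambda'}$.

\section{Classification of the semi-invariants}

In this section we find all semi-invariants and deduce a description of the rational integrals on the flag space. A \emph{covariant} is a $G$-equivariant polynomial map $\g\to V_\lambda$. The labels (B1)--(B7) refer to Appendix B.

\begin{predl}\label{darboux}
The cofactor of any semi-invariant is $-\lambda(L_0)$ for a dominant weight $\lambda$ in the root lattice. The map $\Phi\mapsto\la\Phi(L),v_\lambda\ra$ is a bijection from the non-zero real covariants $\g\to V_\lambda$ to the semi-invariants with this cofactor.
\end{predl}

\begin{pf}
Let $\Phi$ be a covariant. Then $\Phi(\Lambda)\in V_\lambda[0]$ and $\la\Phi(L),v_\lambda\ra=\la\Phi(\Lambda),gv_\lambda\ra$, so (\ref{pdot}) gives the cofactor $-\lambda(L_0)$. The set $Kv_\lambda$ spans $V_\lambda$, because $X^0$ is dense. Hence this function determines $\Phi$ on $\h$, and so on $\g$.

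Conversely, let $P$ be a semi-invariant with cofactor $C$, and let $\tilde P$ be its pull-back under (\ref{diag}).

\emph{Step 1: the zeros of $\tilde P$.} Let $Z$ be an irreducible component of $\{\tilde P=0\}$, and let $D$ be the closure of its image in $X\times\h$. The field (\ref{lift}) is tangent to $Z$, so $D$ is stable under $(x,\Lambda)\mapsto(e^{t\Lambda}x,\Lambda)$.

We claim that $D$ is $T$-stable. If $D$ does not dominate $\h$, it is the product of $X$ and a hypersurface. Otherwise the points of $D$ at which no non-zero integral weight vanishes on $\Lambda$ are Zariski dense in $D$. For these points the group $\{e^{t\Lambda}\}$ is Zariski dense in $T$, and the claim follows.

\emph{Step 2: descent to the flag space.} By the Borel fixed point theorem, $D$ contains a point $(\dot wB,\Lambda)$. Since $K\to X^0$ is a finite covering, $Z$ contains a point $(n,\Lambda)$ above it, with $n\in K\cap\cN$. The torus permutes the finitely many analytic branches of $D$ at $(\dot wB,\Lambda)$. It has no non-trivial finite quotient, so it preserves each branch.

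Take $m\in M$ and put $m'=nm^{-1}n^{-1}\in M$. The map $g\mapsto m'gm$ fixes $n$ and covers the action of $m'$ on $X$. It therefore preserves the germ of $Z$ at $(n,\Lambda)$, and so $m'Zm=Z$. The function $\tilde P$ is left $M$-invariant. Thus it has the same order along $Z$ and along $Zm=m'^{-1}Z$. We conclude that the divisor of $\tilde P$ is the pull-back of a $T$-stable effective divisor on $X\times\h$, made of the components $D$. This divisor is real because $P$ is real.

\emph{Step 3: the form of $\tilde P$.} Every line bundle on $X\times\h$ comes from $X$. By the Borel--Weil theorem our divisor has an equation $s=\la F(\Lambda),gv_\lambda\ra$, where $\lambda$ is dominant and $F:\h\to V_\lambda$ is polynomial. The equation is unique up to a constant factor. So $F$ takes values in one weight space $V_\lambda[\mu]$, and $F$ can be chosen real.

The quotient $\tilde P/s$ is an invertible regular function on $K\times\h$. By (B3) it is a constant times a character of $K$. On the connected compact group $K_{\mathbb R}$ it is real and has constant modulus, so it is constant. We may assume that $\tilde P=s$.

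Now (\ref{pdot}) gives $\mu(\Lambda)=C(L)+\lambda(L_0)$. The right side depends only on $L$. Hence $\mu$ is $W$-invariant, so $\mu=0$ and $\lambda$ lies in the root lattice. Invariance of $\tilde P$ under $K\cap\cN$ gives $F(w\Lambda)=\dot wF(\Lambda)$.

\emph{Step 4: extension to $\g$.} The rule $\Phi(g^{-1}\Lambda g)=g^{-1}F(\Lambda)$, $g\in G$, now defines an equivariant morphism on the regular semisimple elements of $\g$. For such $L\in\p$ and for $k\in K$ we have $\la\Phi(L),kv_\lambda\ra=P(k^{-1}Lk)$. Since $Kv_\lambda$ spans $V_\lambda$, the restriction of $\Phi$ to $\p$ is polynomial.

Write $\Phi=\Phi_1/\delta$ in lowest terms. Then $\delta$ is an invariant polynomial and $\Phi_1$ is a covariant that vanishes on $\p\cap\{\delta=0\}$. By (B2) it vanishes at all regular elements of $\{\delta=0\}$, and by (B1) on the whole of this set. As the fraction is reduced, $\delta$ is constant. So $\Phi$ is a real covariant, and $P=\la\Phi(L),v_\lambda\ra$.
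\end{pf}

By (B1), the semi-invariants with cofactor $-\lambda(L_0)$, together with zero, form a free $\mathbb R[I_1,\dots,I_r]$-module of rank $\dim V_\lambda[0]$. Its Hilbert series is
\[
\sum_a q^{m_a(\lambda)}\Big/\prod_{j=1}^r\big(1-q^{\deg I_j}\big),
\]
where the $m_a(\lambda)$ are the generalized exponents of $V_\lambda$.

Let $\cF\subset\C(\p)$ be the field of all rational integrals of the single flow (\ref{toda}). Let $\cF^+$ be its even part, and put $\cI=\C(I_1,\dots,I_r)=\C(\h)^W$.

\begin{predl}\label{field}
The map (\ref{diag}) identifies $\cF$ with $\C(X\times\h)^{\cN}=\cR(\h)^W$, and $\cF^+$ with $\cR^+(\h)^W$. In particular $\cF$ has transcendence degree $d$ over $\cI$.
\end{predl}

\begin{pf}
The real and imaginary parts of an integral are integrals. If a real integral is written in lowest terms as $P_1/P_2$, then $\dot P_1P_2=P_1\dot P_2$. So $P_1$ and $P_2$ are semi-invariants with the same cofactor. By Proposition \ref{darboux} the integral equals
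\[
\frac{\la\Phi_1(\Lambda),gv_\lambda\ra}{\la\Phi_2(\Lambda),gv_\lambda\ra},
\]
which is an $\cN$-invariant function on $X\times\h$. Conversely, such an invariant function is conserved by the lifted flow and is constant on the generic fibres of (\ref{diag}). The reversal corresponds to $*$.
\end{pf}

This is an algebraic form of the description of integrals by Borel invariants in \cite[Theorem 5.1]{GS}. Indeed,
\begin{equation}\label{Binv}
\cF\cong\C(X\times\h)^\cN\cong\C(X\times\g)^G\cong\C(\g)^B
\end{equation}
as extensions of $\cI$.

\section{An additional generator in the case $n=4$}

In this section we show by an example that the corner integrals do not generate all rational integrals.

Let $\g=\mathfrak{sl}_n$, $L=(a_{ij})$ and $L^k=(a^{(k)}_{ij})$. By Proposition \ref{darboux}, rational integrals are unchanged when $L$ is conjugated by a diagonal matrix of signs. So the reversal acts on them by the substitution $a_{ij}\mapsto a_{n+1-i,\,n+1-j}$. This substitution preserves every lower left minor of the symmetric matrix $L^k$. Thus the ratios of corner minors of \cite{CS} are even, as are the traces $\mathrm{Tr}\,L^k$.

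For $n\ge4$ consider
\begin{equation}\label{Q}
Q=\frac{a_{n-1,1}\,a^{(3)}_{n1}-a_{n1}\,a^{(3)}_{n-1,1}}{a_{n-1,1}\,a^{(2)}_{n1}-a_{n1}\,a^{(2)}_{n-1,1}} .
\end{equation}
By (\ref{lift}), the first column $\xi$ of any power of $L$ satisfies $\dot\xi=(b-a_{11})\xi$. Hence the numerator and the denominator both have cofactor $a_{n-1,n-1}+a_{nn}-2a_{11}$, and $Q$ is an integral.

Take $n=4$ and
\[
L=\begin{pmatrix}1&1&0&1\\1&-1&1&0\\0&1&0&1\\1&0&1&0\end{pmatrix}.
\]
Here $Q=a^{(3)}_{31}/a^{(2)}_{31}=1/2$. At the reversed matrix the value is $a^{(3)}_{24}/a^{(2)}_{24}=-1/2$. For $n>4$, place this matrix in rows and columns $1,2,n-1,n$ and fill the rest with zeros; the two values do not change. So $Q$ is not even for any $n\geq4$. We shall see that it is the only generator that has to be added.

\section{Structure of the field of integrals}

In this section we first determine the field generated by the pairings. We then return to the Lax operator, and finally count generators.

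\subsection{Reconstruction of a flag from its pairings}

\begin{predl}\label{torelli}
The ratios $c^{\omega_i}_\mu/c^{\omega_i}_{\omega_i}$, $1\le i\le r$, generate $\cR^+$. So do the ratios $c^\lambda_\mu/c^\lambda_\lambda$ for any one regular dominant weight $\lambda$.
\end{predl}

This is an analogue for flag spaces of the fact that principal minors determine a generic matrix up to diagonal conjugation and transposition \cite{Lo}. We do not use that result. Instead we attach to a flag configurations of points in a plane, in such a way that the pairings give certain distances and $*$ is a reflection. We then show that these distances fix all the configurations up to one common reflection.

Let $\cR_0\subset\cR^+$ be generated by the ratios $c^\lambda_\mu/c^\lambda_\lambda$ for all $\lambda$ and $\mu$. By (\ref{moments}) the fundamental weights already generate it. Let $\Omega$ be an algebraic closure of $\cR$. For any subfield $\cE\subset\Omega$, the fixed field of $\mathrm{Aut}(\Omega/\cE)$ is $\cE$. Fix
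\[
\sigma\in\mathrm{Aut}(\Omega/\cR_0).
\]
Call a subfield of $\cR$ \emph{rigid} if the restriction of $\sigma$ to it is the identity or $*$. To obtain $\cR_0=\cR^+$ it is enough to prove that $\cR$ is rigid. The sign $\doteq$ will mean equality up to a non-zero constant.

\paragraph{Points and distances.}
Let $\mu$ be a weight of multiplicity one in $V_{\omega_i}$, with unit vector $v_\mu$. We only use $\mu\in W\omega_i$ and the zero weight of the $7$-dimensional module of $G_2$. Put
\[
p_\mu=\la v_\mu,gv_{\omega_i}\ra,\qquad x_\mu=\la v_\mu,gf_iv_{\omega_i}\ra/p_\mu .
\]
We call $i$ the \emph{type} of $x_\mu$. The function $p_\mu^*$ is regular and right $U$-invariant, with right weight $-w_0\omega_i$ and left weight $-\mu$. Hence
\begin{equation}\label{pstar}
p_\mu^*\doteq p_{-\mu}.
\end{equation}
A fundamental weight is not a sum of two non-zero dominant weights. So each non-zero Pl\"ucker coordinate of a fundamental module defines a prime divisor on $X$. It follows that pairwise non-proportional coordinates of this kind are \emph{multiplicatively independent} modulo constants.

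The vector $v_{\omega_i}\wedge f_iv_{\omega_i}$ is a highest vector of weight
\[
\kappa_i=2\omega_i-\alpha_i=\sum_{j\ne i}n_{ij}\omega_j,\qquad n_{ij}=-\alpha_i(\alpha_j^\vee).
\]
For two different weights $\mu,\nu$ of type $i$ we have
\begin{equation}\label{diff}
x_\nu-x_\mu=\frac{y_{\mu\nu}}{p_\mu p_\nu},\qquad
y_{\mu\nu}=\la v_\mu\wedge v_\nu,\ g(v_{\omega_i}\wedge f_iv_{\omega_i})\ra .
\end{equation}
Here $y_{\mu\nu}$ is a Pl\"ucker coordinate of weight $\mu+\nu$ in $V_{\kappa_i}$. It is not zero. Otherwise the non-constant function $p_\mu/p_\nu$ would be killed by the left-invariant field $f_i$. It is also killed by $\bo$ and by the $f_j$ with $j\ne i$, and together these generate $\g$.

The differences (\ref{diff}) are left $T$-invariant and right $B$-semi-invariant of weight $-\alpha_i$. So ratios of differences of the same type lie in $\cR$.

Call $\mu$ and $\nu$ \emph{linked} if $\dim V_{\kappa_i}[\mu+\nu]=1$. In this case (\ref{tau}) gives
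\[
(x_\nu-x_\mu)(x_\nu-x_\mu)^*\doteq\frac{c^{\kappa_i}_{\mu+\nu}}{c^{\omega_i}_\mu\,c^{\omega_i}_\nu}.
\]
Consequently
\begin{equation}\label{norm}
zz^*\in\cR_0\quad\text{if $z$ is a ratio of differences for two linked pairs of the same type.}
\end{equation}

The weights $w\omega_i$ and $ws_i\omega_i$ have the extremal sum $w\kappa_i$, so they are linked. We call the corresponding difference an \emph{edge}:
\begin{equation}\label{edge}
\ell_i(w)=x_{ws_i\omega_i}-x_{w\omega_i}\doteq\frac{\prod_{j\ne i}p_{w\omega_j}^{\,n_{ij}}}{p_{w\omega_i}\,p_{ws_i\omega_i}} .
\end{equation}
These are the monomials of the Chamber Ansatz of Berenstein and Zelevinsky \cite{BZ}. The ratios $\ell_i(w)/\ell_i(w')$ generate $\cR$; a proof is given in Appendix A.

For a set $S$ of weights of one type, let $\cR_S$ be generated by the ratios of the differences $x_\mu-x_\nu$ with $\mu,\nu\in S$.

\begin{lem}\label{clique}
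If the elements of $S$ are pairwise linked, then $\cR_S$ is rigid.
\end{lem}

\begin{pf}
Choose $\mu_0\ne\mu_1$ in $S$ and put $z_\mu=(x_\mu-x_{\mu_0})/(x_{\mu_1}-x_{\mu_0})$. By (\ref{norm}), $\cR_0$ contains all $z_\mu z_\mu^*$ and all $(z_\mu-z_\nu)(z_\mu-z_\nu)^*$. Hence it contains $z_\mu z_\nu^*+z_\mu^*z_\nu$. Taking $\nu=\mu_1$ we see that it contains $z_\mu+z_\mu^*$. It then also contains
\[
(z_\mu-z_\mu^*)(z_\nu-z_\nu^*)=(z_\mu+z_\mu^*)(z_\nu+z_\nu^*)-2(z_\mu z_\nu^*+z_\mu^*z_\nu)
\]
for all $\mu,\nu\in S$. So $\sigma$ fixes every $z_\mu+z^*_\mu$ and multiplies all the $z_\mu-z_\mu^*$ by one common sign.
\end{pf}

A \emph{face} is a coset $F=wW_{ij}$, where $i,j$ are adjacent nodes of the Dynkin diagram and $W_{ij}$ is generated by $s_i,s_j$. Let $\cR_F$ be generated by the ratios $\ell_k(w')/\ell_k(w'')$ with $k\in\{i,j\}$ and $w',w''\in F$.

\begin{lem}\label{face}
The field $\cR_F$ is rigid for every face $F$.
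\end{lem}

\begin{pf}
Order the nodes so that $n_{ij}=1$ and $n_{ji}=m\in\{1,2,3\}$. For $w\in F$, the vertex $\gamma=w\omega_i$ of the polygon $F\omega_i$ has the neighbours $\gamma'=ws_i\omega_i$ and $\gamma''=ws_js_i\omega_i$. By (\ref{edge}),
\begin{equation}\label{triple}
\ell_j(w)\,\ell_i(w)\,\ell_i(ws_j)\doteq C_F\,\Delta(w),\qquad \Delta(w)=\frac{p_\gamma^{\,m-2}}{p_{\gamma'}p_{\gamma''}} .
\end{equation}
The factor $C_F$ collects the contributions of the nodes other than $i,j$, and depends only on $F$. So it suffices to find $S\supset F\omega_i$ such that $\cR_S$ is rigid and contains all the ratios $\Delta(w)/\Delta(w')$. Then $\cR_F\subset\cR_S$.

Let $m\le2$ and take $S=F\omega_i$. The weight spaces of $V_{\kappa_i}$ with weights in $\kappa_i+\mathbb Z\alpha_i+\mathbb Z\alpha_j$ form an irreducible module of the rank two subalgebra, with highest weight $\omega_j$. This module has dimension $3$ or $5$, and its weights have multiplicity one. So the elements of $S$ are pairwise linked, and Lemma \ref{clique} applies. If $m=1$, then $S=\{\gamma,\gamma',\gamma''\}$ and $\Delta(w)$ does not depend on $w\in F$. If $m=2$, then $S$ is a square with diagonal $\{\gamma',\gamma''\}$. The two diagonals have the same sum. Hence $x_{\gamma'}-x_{\gamma''}\doteq y\,\Delta(w)$ with $y$ independent of $w\in F$, as required.

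Let $m=3$, so that $\g$ has type $G_2$. Take for $S$ all seven weights $0,\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$ of $V_{\omega_i}$. The module $V_{\kappa_i}=V_{\omega_j}$ is adjoint, so two different weights are linked unless they are opposite. Since $\gamma'+\gamma''=\gamma$, we get
\[
\frac{x_{\gamma'}-x_{\gamma''}}{x_\gamma-x_0}\doteq p_0\,\Delta(w).
\]
Thus $\cR_S$ contains the ratios of the $\Delta(w)$.

It remains to prove that this $\cR_S$ is rigid. Lemma \ref{clique} applies to each of the eight sets that consist of $0$ and one weight from each pair $\pm\epsilon_a$. Two such sets that differ in one sign share a triple $\{0,\mu,\nu\}$. Write $y_\mu$ for the coordinate of weight $\mu$ in the adjoint module. As in (\ref{pstar}), $y_\mu^*\doteq y_{-\mu}$. Therefore
\[
z=\frac{x_\mu-x_0}{x_\nu-x_0}\doteq\frac{y_\mu p_\nu}{y_\nu p_\mu},\qquad
z^*\doteq\frac{y_{-\mu}p_{-\nu}}{y_{-\nu}p_{-\mu}} .
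\]
By multiplicative independence $z\neq z^*$. So the value $\sigma(z)$ decides between the identity and $*$ for both sets at once. The choice is then the same for all eight sets, and their fields generate $\cR_S$.
\end{pf}

\begin{lem}\label{glue}
The field $\cR$ is rigid.
\end{lem}

\begin{pf}
The ratio $\ell_i(ws_k)/\ell_i(w)$ equals $\pm1$ unless $k$ is adjacent to $i$. So the fields $\cR_F$ generate $\cR$. For $r=1$ we have $\cR=\C$, and for $r=2$ there is only one face.

Let $r\geq3$. Put $\varepsilon(F)=1$ if $\sigma$ is the identity on $\cR_F$, and $\varepsilon(F)=-1$ otherwise. If $z$ is one of the edge ratios that generate $\cR_F$, then (\ref{norm}) and Lemma \ref{face} give
\begin{equation}\label{phase}
\sigma(z/z^*)=(z/z^*)^{\varepsilon(F)} .
\end{equation}

Suppose first that $\g\ne\mathfrak{sl}_4$. Let $i$ and $k$ be two different neighbours of a node $j$; then $s_i$ and $s_k$ commute. For $w\in W$ put
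\[
(w_1,w_2,w_3,w_4)=(w,\ ws_i,\ ws_is_k,\ ws_k),\qquad \eta_a=\ell_j(w_a)/\ell_j(w_a)^* .
\]
Each $w_a$ and its cyclic successor lie in a face $F_a$, where
\[
(F_1,F_2,F_3,F_4)=(wW_{ij},\ ws_iW_{jk},\ ws_kW_{ij},\ wW_{jk}).
\]
Apply $\sigma$ to the cyclic identity $\prod_a(\eta_{a+1}/\eta_a)=1$. By (\ref{phase}) we obtain
\begin{equation}\label{cycle}
\prod_{a\bmod4}\eta_a^{\,\varepsilon(F_{a-1})-\varepsilon(F_a)}=1 .
\end{equation}

We claim that every weight in the monomials (\ref{edge}) for the four edges $\ell_j(w_a)$ has positive scalar product with $w\omega_j=w_a\omega_j$. For the weight $w_a\omega_l$ this product is $(\omega_l,\omega_j)>0$. For $\gamma_a=w_as_j\omega_j$ it is $|\omega_j|^2-\frac12|\alpha_j|^2$. The projection of $\omega_j$ to the span of $\alpha_i,\alpha_j,\alpha_k$ has squared length $|\alpha_j|^2$ if these roots have type $B_3$ or $C_3$, and $\frac12|\alpha_j|^2$ if they have type $A_3$. In the latter case $r>3$. The projection is then strictly shorter than $\omega_j$, since every simple root occurs in $\omega_j$ with a positive coefficient. This proves the claim.

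By the claim and (\ref{pstar}), the factor $p_{\gamma_a}$ occurs in none of the $\ell_j(w_b)^*$. The four weights $\gamma_a$ are distinct and differ from $w\omega_j$. So $p_{\gamma_a}$ occurs in $\eta_a$ with exponent $-1$, and in no other $\eta_b$. Multiplicative independence and (\ref{cycle}) show that the four signs are equal. In particular $\varepsilon(wW_{ij})=\varepsilon(wW_{jk})$.

The Dynkin diagram is connected, so all faces through a given $w$ have the same sign. For each $i$ the elements $w$ and $ws_i$ lie in a common face. Hence all faces have the same sign.

Finally let $\g=\mathfrak{sl}_4$. The four weights in $S=W\omega_1$ are pairwise linked, so $\cR_S$ is rigid. By the proof of Lemma \ref{face} it contains $\cR_F$ for every $F=wW_{12}$. Formulae (\ref{pstar}) and (\ref{edge}) give $\ell_i(w)^*\doteq\ell_{4-i}(ww_0)$. So the edge ratios of the faces $wW_{23}$ are, up to constants, the $z^*$ with $z$ an edge ratio of a face $w'W_{12}$. Since $\sigma(z^*)=zz^*/\sigma(z)$, the same alternative holds for them.
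\end{pf}

\noindent\emph{Proof of Proposition \ref{torelli}.}
\begin{pf}
Lemma \ref{glue} holds for every $\sigma$, so $\cR_0=\cR^+$. This is the first assertion.

Let $\lambda=\sum m_i\omega_i$ with all $m_i>0$, and put $\hat\tau_i=\tau_{\omega_i}/c^{\omega_i}_{\omega_i}$. Suppose that an automorphism $\sigma'$ of $\Omega$ over $\C$ fixes all $c^\lambda_\mu/c^\lambda_\lambda$. By (\ref{moments}),
\[
\prod_i\hat\tau_i^{\,m_i}=\prod_i(\sigma'\hat\tau_i)^{m_i}
\]
in the factorial ring of Laurent polynomials in $t$ over $\Omega$. Both $\hat\tau_i$ and $\sigma'\hat\tau_i$ have Newton polytope $\mathrm{conv}(W\omega_i)$.

Consider a common factor of $\hat\tau_i$ and $\sigma'\hat\tau_j$ with $i\ne j$. Its Newton polytope is a Minkowski summand of both $\mathrm{conv}(W\omega_i)$ and $\mathrm{conv}(W\omega_j)$. Let $q_w$ be its vertex that maximizes the linear forms from the open chamber of $w$. Then $q_w$ depends only on $w\omega_i$, and also only on $w\omega_j$. Every $s_k$ fixes $\omega_i$ or $\omega_j$, so all the $q_w$ coincide. The factor is therefore a monomial, that is, a unit.

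It follows that $\sigma'\hat\tau_i$ is a unit times $\hat\tau_i$. The two have the same Newton polytope and the same coefficient of $t^{\omega_i}$, so they are equal. Thus $\sigma'$ fixes $\cR_0$, which proves the second assertion.
\end{pf}

For $\mathfrak{sl}_3$, with $W\omega_1=\{\epsilon_1,\epsilon_2,\epsilon_3\}$, the edges of type $1$ are $c^{\omega_1}_{\epsilon_a}/(p_{\epsilon_1}p_{\epsilon_2}p_{\epsilon_3})$ up to constants. By (\ref{triple}) their ratios generate $\cR$. Hence
\begin{equation}\label{sl3}
\cR=\cR^+=\C\big(c^{\omega_1}_{\epsilon_2}/c^{\omega_1}_{\epsilon_1},\ c^{\omega_1}_{\epsilon_3}/c^{\omega_1}_{\epsilon_1}\big)\qquad\text{for }\g=\mathfrak{sl}_3 .
\end{equation}

\subsection{Integrals in terms of the Lax operator}

In this subsection we obtain explicit generators of $\cF^+$ and of $\cF$.

\begin{predl}\label{even}
Let $\g$ be any split simple Lie algebra.
\begin{enumerate}
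\item[(a)] The ratios $A^{(k)}_{\omega_i}/A^{(l)}_{\omega_i}$ with non-zero denominator and $0\le k,l<\dim V_{\omega_i}$ generate $\cF^+$ over $\cI$. For $\mathfrak{sl}_n$, so do the ratios of lower left minors of equal size of the powers of $L$.
\item[(b)] Let $\lambda$ be regular dominant and let $J_k$ be given by (\ref{Jk}). Then $I_1,\dots,I_r,J_1,\dots,J_d$ are algebraically, and hence functionally, independent. Moreover
\[
\cF^+=\C(I_1,\dots,I_r,\,J_1,\dots,J_{d+1}).
\]
\end{enumerate}
\end{predl}

\begin{pf}
Let $\cI\subset\cE\subset\cF^+$ be a subfield, and let $\cE(\h)$ be its compositum with $\C(\h)$ in $\cR(\h)$. This compositum has degree at most $|W|$ over $\cE$, and $W$ acts faithfully on it. Hence $\cE(\h)^W=\cE$. By Proposition \ref{field},
\begin{equation}\label{descent}
\cE(\h)\supset\cR^+\quad\Longrightarrow\quad\cE=\cF^+ .
\end{equation}
The same holds after adjoining an indeterminate $z$ to all the fields.

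(a) The second formula in (\ref{moments}) is a Vandermonde system over $\C(\h)$ with the distinct nodes $\mu(\Lambda)$. Divide it by a non-zero $A^{(l)}_{\omega_i}$ and solve it. This expresses the ratios of the $c_\mu^{\omega_i}$ through the given integrals. Now apply Proposition \ref{torelli} and (\ref{descent}).

For $\mathfrak{sl}_n$, the Cauchy--Binet formula shows that the lower left $m\times m$ minor of $L^k$ is
\[
\pm\sum_{i_1<\dots<i_m}(\Lambda_{i_1}\cdots\Lambda_{i_m})^k\,c^{\omega_m}_{\epsilon_{i_1}+\dots+\epsilon_{i_m}},
\]
as in \cite{CS}. The nodes are again distinct and non-zero, so the same argument applies.

(b) Introduce a spectral parameter:
\[
\Gamma_k(z)=\la v_\lambda^-,(z-L)^{-k-1}v_\lambda\ra=\sum_\mu\frac{c^\lambda_\mu}{(z-\mu(\Lambda))^{k+1}},\qquad
j_k=\frac{\Gamma_k}{\Gamma_0}\in\cF^+(z).
\]
Here $\Gamma_0\ne0$ because $c^\lambda_\lambda\neq0$. Differentiation gives
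\begin{equation}\label{rec}
\partial_zj_k=j_1j_k-(k+1)j_{k+1}.
\end{equation}
Put $\cE_k=\cI(z,j_1,\dots,j_k)$, so that $\partial_z\cE_k\subset\cE_{k+1}$.

Let $s\ge0$ be the largest number such that $j_1,\dots,j_s$ are algebraically independent over $\cI(z)$. Then $j_{s+1}$ is algebraic over $\cE_s$. Differentiating its minimal equation, we find that $\partial_zj_{s+1}\in\cE_{s+1}$. So $\cE_{s+1}$ is closed under $\partial_z$, and by (\ref{rec}) it contains every $j_k$.

The Vandermonde argument, now with the nodes $(z-\mu(\Lambda))^{-1}$, shows that $\cE_{s+1}(\h)$ contains all $c^\lambda_\mu/c^\lambda_\lambda$. Proposition \ref{torelli} and (\ref{descent}) give $\cE_{s+1}=\cF^+(z)$. Comparing transcendence degrees, we get $s=d$.

It remains to remove $z$. The substitution $L\mapsto zL$ is an automorphism of $\C(\p)(z)$. It preserves $\cI(z)$ and $\cF^+(z)$, because $\cI$ and, by (a), $\cF^+$ have homogeneous generators. It sends $j_k$ to $z^{-k}J_k$. So $J_1,\dots,J_d$ are independent over $\cI$, and $\cI(J_1,\dots,J_{d+1})(z)=\cF^+(z)$. This proves (b).
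\end{pf}

The codimension $r_0$ of a generic coadjoint orbit in $\p$ is half the number of simple roots moved by $-w_0$; see \cite[Theorem 3.1 and the remark after it]{GS}. In particular $r_0\le r/2$. There are $r_0$ independent rational Casimirs, and they belong to $\cF$. So on a generic orbit $\mathcal O$ the set in (b) has rank $N-r_0=\dim\mathcal O-r$, as non-commutative integrability requires. For $\mathfrak{sl}_n$ this is the number $\frac12n(n-1)-[\frac{n+1}2]+1$ of \cite{CS}.

\begin{predl}\label{all}
For $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ one has $\cF=\cF^+$. In all other cases $[\cF:\cF^+]=2$, and at least one bracket $\{J_a,J_b\}$ with $1\le a<b\le d$ is non-zero. For any such bracket
\[
\cF=\C\big(I_1,\dots,I_r,\ J_1,\dots,J_{d+1},\ \{J_a,J_b\}\big).
\]
For $\mathfrak{sl}_n$ with $n\ge4$, the field $\cF$ is also generated by the traces $\mathrm{Tr}\,L^k$, the ratios of corner minors of \cite{CS}, and the integral $Q$ of (\ref{Q}).
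\end{predl}

\begin{pf}
For $\mathfrak{sl}_2$ we have $\cR=\C$, and for $\mathfrak{sl}_3$ we use (\ref{sl3}). In the remaining cases the Coxeter number is at least $4$, so $N\ge2r$.

Suppose that all the brackets in question vanish. By (\ref{comm}) and Proposition \ref{even} we then have $N$ independent functions in involution. The space $\p$ has dimension $N+r$, and its Poisson structure has corank $r_0$. Hence $N\le\frac12(N+r+r_0)$. This gives $N\le\frac32r$, a contradiction.

The automorphism $x\mapsto-(\dot w_0^{-1}x\dot w_0)^T$ of $\g$ preserves $\bo$, $\p$ and the Killing form. So it preserves the bracket (\ref{bracket}). On $\p$ it is the reversal followed by $L\mapsto-L$, and the latter map changes the sign of the bracket. Thus the reversal changes the sign of the bracket too.

Consequently $\{J_a,J_b\}$, which is an integral by the Jacobi identity, changes sign under the reversal. The field $\cF^+$ is therefore the fixed field of a non-trivial involution of $\cF$. It has index two, and any element outside it generates $\cF$ over it. This applies to $\{J_a,J_b\}$ and, by Section 4, to $Q$.
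\end{pf}

All the generators above have real coefficients. So Propositions \ref{even} and \ref{all} also hold for real rational integrals, with $\mathbb R$ in place of $\C$.

\subsection{The number of generators}

In this subsection we decide when the relations between generators can be avoided by another choice of integrals. As usual $B_2=C_2$ and $D_3=A_3$.

\begin{predl}\label{free}
The field $\cF$ is generated over $\cI$ by $d$ elements if and only if $\g$ has type $A$, $C$ or $G_2$. In all other types the least number of generators is $d+1$.
\end{predl}

The necessity is a consequence of the work \cite{CKPR} on the larger extension $\C(\g)/\cI$. The sufficiency refines, over $\C$, the positive results on that extension in \cite{CKPR,AFR}.

\begin{pf}
By the primitive element theorem $d+1$ generators always suffice. There are $d$ generators exactly when $\cF/\cI$ is purely transcendental, which we shorten to \emph{pure}. Let $Z_G$ be the centre of $G$. The torus $T/Z_G$ acts faithfully, and hence generically freely, on every partial flag space $Y$ of positive dimension. So $\cN/Z_G$ acts generically freely on $Y\times\h$.

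Suppose that $\cF/\cI$ is pure. The case $Y=X$ shows that $B/Z_G$ acts generically freely on $\g$. By (B3) and (\ref{Binv}), $\C(\g)$ is pure over $\cF$, and so over $\cI$. By (B6) the type is $A$, $C$ or $G_2$.

Conversely, in each of these types we present $X\to Y$ as a tower of projectivized $G/Z_G$-equivariant vector bundles. By (B5) and Proposition \ref{field}, $\cF$ is then pure over $\cF_Y=\C(Y\times\h)^\cN$. It remains to check that $\cF_Y/\cI$ is pure. Below, $E_k$ denotes the tautological bundle of rank $k$.

\emph{Type $A_{n-1}$.} Take $Y=\PP^{n-1}$ and the bundles $\mathrm{Hom}(E_1,\C^n/E_k)$. The torus has a dense orbit in $Y$, so $\cF_Y=\cI$.

\emph{Type $C_n$.} Take $Y=\PP^{2n-1}$, with weight coordinates $\xi_{\pm a}$, and the bundles $\mathrm{Hom}(E_1,E_k^\perp/E_k)$. The field $\C(Y)^T$ is generated by the ratios of the products $\xi_a\xi_{-a}$. The Weyl group acts linearly on these $n$ products. So $\cF_Y=\C(\PP^{n-1}\times\h)^W$, which is pure over $\cI$ by (B5).

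\emph{Type $G_2$.} Take for $Y$ the projectivized minimal nilpotent orbit. If $\alpha_i$ is the short simple root, then $X\to Y$ is the projectivization of the bundle with fibres $g\cdot\mathrm{span}(v_{\omega_i},f_iv_{\omega_i})$. The long roots define a subgroup $SL_3\supset T$ that is normalized by $\cN$. Let $Z_3$ be its centre and let $\mathcal O_3\subset\mathfrak{sl}_3$ be the regular nilpotent orbit. By (B7),
\[
\cF_Y=\C(\PP\mathcal O_3\times\h)^{\cN/Z_3}.
\]
A regular nilpotent element lies in a unique Borel subalgebra. So $\PP\mathcal O_3$ is equivariantly birational to the projectivized bundle of nilradicals over the flag space $X_3$ of $\mathfrak{sl}_3$. The group $\cN/Z_3$ acts generically freely on $X_3\times\h$. By (B5), $\cF_Y$ is pure over $\C(X_3\times\h)^\cN$.

Now send a Borel subalgebra of $\mathfrak{sl}_3$ to the diagonal part of its highest root line. This is an $\cN$-equivariant rational map $X_3\dashrightarrow\PP\h$, and its coordinates are the pairings in (\ref{sl3}). Hence $\C(X_3\times\h)^\cN=\C(\PP\h\times\h)^W$. This field is pure over $\cI$ by (B5).
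\end{pf}

\paragraph{Conclusions.}
The corner construction of \cite{CS} gives a full non-involutive set of integrals for every split simple Lie algebra, and (\ref{Jk}) selects an independent set explicitly. The only information that these integrals lose is the reversal of the Lax operator, and one Poisson bracket restores it. Together with Proposition \ref{darboux} this describes all semi-invariants and all rational integrals on the full phase space. We have not considered non-split real forms, or integrals that are defined only on a non-generic orbit.

\section{Appendix}

\subsection{Appendix A. Coordinates on the flag space}

Here we prove the form of the Chamber Ansatz \cite{BZ} that was used in Section 5.

\begin{lem}
The ratios $\ell_i(w)/\ell_i(w')$, where $1\le i\le r$ and $w,w'\in W$, generate $\cR$.
\end{lem}

\begin{pf}
For $g$ in a dense open set and for every $w$ there is a unique $u_w\in U$ with $\dot w^{-1}g\in B^-u_w$. Define a homomorphism $\psi_i:U\to\C$ by $uf_iv_{\omega_i}=f_iv_{\omega_i}+\psi_i(u)v_{\omega_i}$. Then $x_{w\omega_i}=\psi_i(u_w)$ and $\psi_i(\exp(se_i))=s$.

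The element $u_{ws_i}u_w^{-1}$ lies in $U\cap B^-\dot s_iB^-\subset\exp(\C e_i)$. Applying $\psi_i$, we get
\[
u_{ws_i}=\exp\big(\ell_i(w)e_i\big)\,u_w .
\]
So the edges determine $u=u_{w_0}u_e^{-1}$, where $e$ is the unit of $W$. The element $gu_e^{-1}$ lies in $B^-\cap\dot w_0B^-u$. Any two elements of this intersection differ by a left factor from $B^-\cap B=T$. Thus the edges determine the double coset $TgU$.

Replacing $g$ by $gt$ multiplies every edge of type $i$ by $t^{-\alpha_i}$, and these $r$ factors are arbitrary. So the ratios determine $TgB$. They separate generic $T$-orbits in $X$, and (B4) applies.
\end{pf}

\subsection{Appendix B. Quoted results}

All groups and varieties here are complex.

\begin{enumerate}
\item[(B1)] The covariants $\g\to V_\lambda$ form a free $\C[\g]^G$-module of rank $\dim V_\lambda[0]$. The degrees of a homogeneous basis are the generalized exponents. The non-regular elements have codimension at least two in $\g$ \cite{K63}.

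\item[(B2)] In the split case each fibre of $(I_1,\dots,I_r):\p\to\C^r$ contains a regular element of $\g$ \cite{KR}. Regular elements with equal invariants are conjugate \cite{K63}. So every regular element of $\g$ is conjugate into $\p$.

\item[(B3)] An invertible regular function on a connected linear algebraic group is a constant multiple of a character \cite{R61}. If a connected solvable linear group $H$ acts generically freely on an irreducible variety $Y$, then the rational quotient has a section, and so $\C(Y)$ is pure over $\C(Y)^H$ \cite{R56}.

\item[(B4)] Rational invariants that separate generic orbits generate the field of rational invariants \cite[\S2]{PV}.

\item[(B5)] (No-name lemma, see \cite{CTS}.) Let a reductive group $H$, possibly disconnected, act generically freely on an irreducible variety $Y$. If $E$ is an $H$-equivariant vector bundle on $Y$, then $\C(\PP E)^H$ is pure over $\C(Y)^H$.

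\item[(B6)] If $\g$ is simple and not of type $A$, $C$ or $G_2$, then $\C(\g)$ is not pure over $\C(\g)^G$ \cite[Theorem 0.2]{CKPR}.

\item[(B7)] For $\g$ of type $G_2$, the orthogonal projection $\g\to\mathfrak{sl}_3$ maps a dense open subset of the minimal nilpotent orbit onto the regular nilpotent orbit. On this subset it is the quotient map by the centre of $SL_3$ \cite{BK}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{To} M. Toda, Vibration of a chain with nonlinear interaction, J. Phys. Soc. Japan 22 (1967), 431--436.

\bibitem{Fl} H. Flaschka, The Toda lattice. Existence of integrals, Phys. Rev. B 9 (1974), 1924--1925.

\bibitem{K79} B. Kostant, The solution to a generalized Toda lattice and representation theory, Adv. Math. 34 (1979), 195--338.

\bibitem{Sy} W. W. Symes, Systems of Toda type, inverse spectral problems, and representation theory, Invent. Math. 59 (1980), 13--51.

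\bibitem{DLNT} P. Deift, L. C. Li, T. Nanda, C. Tomei, The Toda flow on a generic orbit is integrable, Comm. Pure Appl. Math. 39 (1986), 183--232.

\bibitem{EFS} N. Ercolani, H. Flaschka, S. Singer, The geometry of the full Kostant--Toda lattice, in: Integrable Systems, Progr. Math. 115, Birkh\"auser (1993), 181--226.

\bibitem{GS} M. Gekhtman, M. Shapiro, Noncommutative and commutative integrability of generic Toda flows in simple Lie algebras, Comm. Pure Appl. Math. 52 (1999), 53--84; numbering as in arXiv:solv-int/9704011.

\bibitem{RS} N. Reshetikhin, G. Schrader, Superintegrability of generalized Toda models on symmetric spaces, arXiv:1802.00356.

\bibitem{CS} Yu. B. Chernyakov, A. S. Sorin, Semi-invariants and integrals of the full symmetric $\mathfrak{sl}_n$ Toda lattice, arXiv:1312.4555; short version arXiv:1306.1647.

\bibitem{CSS} Yu. B. Chernyakov, G. I. Sharygin, A. S. Sorin, On the invariants of the full symmetric Toda system, arXiv:1910.04789.

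\bibitem{CST} Yu. B. Chernyakov, G. I. Sharygin, D. V. Talalaev, Lie--Bianchi integration of the full symmetric Toda system and the Lanczos transform, arXiv:2611.35904.

\bibitem{Ts} A. V. Tsiganov, On computation of Darboux polynomials for full Toda lattice, arXiv:2501.14251.

\bibitem{St} R. Steinberg, Endomorphisms of linear algebraic groups, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Lo} R. Loewy, Principal minors and diagonal similarity of matrices, Linear Algebra Appl. 78 (1986), 23--64.

\bibitem{BZ} A. Berenstein, A. Zelevinsky, Total positivity in Schubert varieties, Comment. Math. Helv. 72 (1997), 128--166.

\bibitem{CKPR} J.-L. Colliot-Th\'el\`ene, B. Kunyavski\u{\i}, V. L. Popov, Z. Reichstein, Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?, Compos. Math. 147 (2011), 428--466; arXiv:0901.4358.

\bibitem{AFR} D. Anderson, M. Florence, Z. Reichstein, The Lie algebra of type $G_2$ is rational over its quotient by the adjoint action, arXiv:1308.5940.

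\bibitem{K63} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.

\bibitem{KR} B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math. 93 (1971), 753--809.

\bibitem{R61} M. Rosenlicht, Toroidal algebraic groups, Proc. Amer. Math. Soc. 12 (1961), 984--988.

\bibitem{R56} M. Rosenlicht, Some basic theorems on algebraic groups, Amer. J. Math. 78 (1956), 401--443.

\bibitem{PV} V. L. Popov, E. B. Vinberg, Invariant theory, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer (1994).

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group), arXiv:math/0507154.

\bibitem{BK} R. Brylinski, B. Kostant, Nilpotent orbits, normality, and Hamiltonian group actions, J. Amer. Math. Soc. 7 (1994), 269--298.

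\end{thebibliography}
\end{document}
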